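\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[Thickened torus knots and links]{Multiple Rogers--Ramanujan type identities for thickened torus knots and links}
\author{Claude}
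\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every rank, the Quot zeta function of each plane curve germ over a finite field whose reduction is a double point. This covers the curves $(y^2-x^{2k+1})^b=0$ and $y^a(y-x^k)^b=0$. The answer is a single terminating series of type $\mathrm{BC}_b$, in which the variable of the zeta function serves as Macdonald's parameter. For $a=b=1$ it yields the $k$-fold sums of Huang--Jiang, Chern and Chern--Huang. At roots of unity it leads to products of Rogers--Ramanujan type.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the $q$-series that count finite quotients of free modules over a curve singularity. Let $\cO$ be a complete discrete valuation ring with uniformizer $x$ and finite residue field $\F$, the main example being $\F[[x]]$. We put $q:=1/|\F|$ and $S:=\cO[y]$, and we write $[A:B]$ for the length of $A/B$ over $\cO$. For a monic polynomial $p\in S$ and an integer $N\ge1$, the (rescaled) \emph{Quot zeta function} is
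\begin{align*}
Z_p(N;t):=\sum_{pS^N\subseteq K\subseteq S^N}(tq^N)^{[S^N:K]},
\end{align*}
where $K$ runs over $S$-submodules of finite index. For a plane curve germ $p=0$, the coefficient of $t^n$ is $q^{Nn}$ times the number of $\F$-points of the punctual Quot scheme of length $n$ in rank $N$. As $N\to\infty$, the series tends to the \emph{Cohen--Lenstra zeta function} \cite{HJ2023}. We use the notation
\begin{align*}
(z;q)_n:=\prod_{i=0}^{n-1}(1-zq^i),\qquad \qbinom{n}{r}_q:=\frac{(q;q)_n}{(q;q)_r(q;q)_{n-r}},
\end{align*}
with $(z_1,\ldots,z_m;q)_n:=\prod_i(z_i;q)_n$. The binomial coefficient is zero unless $0\le r\le n$.

Let $\tR=\cO[\omega]$ be the maximal order of a quadratic algebra $E$ over the fraction field of $\cO$. We put $\epsilon=0$ if $E$ is a ramified field extension, $\epsilon=-1$ if it is an unramified one, and $\epsilon=1$ if $\tR=\cO\times\cO$, in which case we take $\omega=(0,1)$. For $k\ge1$, let $f$ be the characteristic polynomial of $x^k\omega$. Thus $f=y^2-x^{2k+1}$, the $(2,2k+1)$ torus knot, has $\epsilon=0$, while $f=y(y-x^k)$, the $(2,2k)$ torus link, has $\epsilon=1$. The following is known for $\cO=\F[[x]]$.

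\begin{theorem}[Huang--Jiang, Chern, Chern--Huang]\label{th:known}
We have
\begin{align}\label{eq:known}
Z_f(N;t)=\frac{1}{(tq;q)_N}\sum_{n_1,\ldots,n_k\ge0}\frac{t^{2\sum_i n_i}q^{\sum_i n_i^2}}{(\epsilon tq;q)_{n_1}}\qbinom{N}{n_k}_q\qbinom{n_k}{n_{k-1}}_q\cdots\qbinom{n_2}{n_1}_q.
\end{align}
\end{theorem}

The case $\epsilon=0$ is from \cite{HJ2023}. The case $\epsilon=1$ is the main theorem of Chern \cite[Theorem 1.7]{Che2024}, who extracted it from a $2k$-fold sum in \cite{HJ2023}. The case $\epsilon=-1$ is from \cite{CH2025}.

For general torus knots, the value at $t=1$ has been found \cite{HJO2026a,HLO2026}, but not the dependence on $t$. Another direction is to give the branches multiplicities, which is expected to correspond to coloring the link. Luan \cite{Lua2026} and Huang, Jiang and Oblomkov \cite{HJO2026b} treated the thickened node, that is, $y^a(y-x)^b=0$, for $N=1$. The latter paper also covers $y^a(y-x^k)=0$ for $N=1$, and it announces a formula for the thickened node in higher rank.

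Our main result allows arbitrary multiplicities, arbitrary $k$ and arbitrary rank, for all three values of $\epsilon$. We fix integers
\begin{align*}
a\ge b\ge1,\qquad\text{with $a=b$ unless $\epsilon=1$},
\end{align*}
and consider the curve $y^{a-b}f^b=0$. By Weierstrass preparation, every germ in $\F[[x,y]]$ whose reduction is a double point has this form in suitable coordinates. Put
\begin{align*}
A_i:=t^{a+b+2-2i},\qquad \Delta(z;n):=\frac{(1-zq^n)(tz;q)_n}{(1-z)(qz/t;q)_n},
\end{align*}
and for a partition $\nu=(\nu_1,\ldots,\nu_b)$ define
\begin{align}\label{eq:T}
T_\nu&:=\prod_{i=1}^b\frac{1-A_iq^{2\nu_i}}{1-A_i}\,
\frac{(t^{a+2-i},q^{-N}t^{1-i};q)_{\nu_i}\,(\epsilon t^{i-1-a};q^{-1})_{\nu_i}}{(qt^{b-i},\epsilon qt^{b+1-i},q^{N+1}t^{a+b+1-i};q)_{\nu_i}}\notag\\
&\quad\times\prod_{i=1}^b\big(A_i^{\nu_i}q^{\nu_i^2}\big)^{k+1}\big(q^Nt^{2i-1-b}\big)^{\nu_i}\notag\\
&\quad\times\prod_{1\le i<l\le b}\Delta(t^{l-i};\nu_i-\nu_l)\,\Delta(t^{a+b+2-i-l};\nu_i+\nu_l).
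\end{align}

\begin{theorem}\label{th:main}
For all positive integers $k$ and $N$,
\begin{align}\label{eq:main}
Z_{y^{a-b}f^b}(N;t)=\prod_{i=1}^{a+b}\frac{1}{(t^iq;q)_N}\sum_{N\ge\nu_1\ge\cdots\ge\nu_b\ge0}T_\nu.
\end{align}
Consequently, the number of $\F$-points of each punctual Quot scheme of this curve is a polynomial in $|\F|$.
\end{theorem}

The number of summations is the smaller multiplicity $b$, whatever $k$ and $N$ may be. The sum is a very-well-poised series of type $\mathrm{BC}_b$, of the kind studied in \cite{Rai2005,Cos2008}, and the two Macdonald parameters are $q$ and the counting variable $t$. For example, it gives
\begin{align*}
Z_{(y^2-x^3)^2}(1;t)=\frac{1+qt^3+qt^4+q^2t^6}{(1-qt)(1-qt^2)}.
\end{align*}

When $b=1$, Bailey's lemma turns \eqref{eq:main} into a $k$-fold sum.

\begin{corollary}\label{co:b1}
For $b=1$,
\begin{align*}
Z_{y^{a-1}f}(N;t)=\prod_{i=1}^{a}\frac{1}{(t^iq;q)_N}\sum_{n_1,\ldots,n_k\ge0}\frac{t^{(a+1)\sum_i n_i}q^{\sum_i n_i^2}}{(\epsilon tq;q)_{n_1}}\qbinom{N}{n_k}_q\cdots\qbinom{n_2}{n_1}_q.
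\end{align*}
\end{corollary}

The case $a=1$ is Theorem \ref{th:known}, which therefore receives one proof for all three values of $\epsilon$.

Next we extend the product evaluations at $t=\pm1$. Let $\cA_N(q,\epsilon)$ denote the right-hand side of \eqref{eq:known} at $t=1$. The identities of Andrews--Gordon \cite{And1974} and Bressoud \cite{Bre1980}, together with the iterated Durfee square identity, say that
\begin{align*}
(q;q)_\infty^2\,\cA_\infty(q,\epsilon)=\begin{cases}
(q^{k+1},q^{k+2},q^{2k+3};q^{2k+3})_\infty,&\epsilon=0,\\
(q^{k+1},q^{k+1},q^{2k+2};q^{2k+2})_\infty,&\epsilon=-1,\\
1,&\epsilon=1.
\end{cases}
\end{align*}

\begin{theorem}\label{th:root}
If $\zeta$ is a primitive $d$-th root of unity, then for every $b\ge0$,
\begin{align}\label{eq:root}
Z_{f^{b+d}}(N;\zeta)=\cA_N(q^d,\epsilon^d)\,Z_{f^b}(N;\zeta).
\end{align}
Consequently, $\lim_{N\to\infty}Z_{f^b}(N;1)=\cA_\infty(q,\epsilon)^b$, and
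\begin{align}\label{eq:minus}
\lim_{N\to\infty}Z_{f^b}(N;-1)=\cA_\infty(q^2,\epsilon^2)^{\lfloor b/2\rfloor}\left(\frac{(q;q)_\infty}{(-q;q)_\infty}\cA_\infty(q,-\epsilon)\right)^{b-2\lfloor b/2\rfloor}.
\end{align}
\end{theorem}

For $b=\epsilon=1$, \eqref{eq:minus} is the conjecture of Huang and Jiang proved in \cite[Theorem 1.5]{Che2024}.

We point out two limitations. Our statements concern point counts, not classes in the Grothendieck ring. Also, one would most like a formula for all torus links, or at least to know whether their Quot schemes have polynomial point counts (see \cite{HJ2023,HJO2026a}). We have not been able to decide this. Our argument depends on Lemma \ref{le:bass}, which is special to double points.

The proof reduces the count to a linear recurrence for functions on partitions, and then solves the recurrence by Hall--Littlewood functions. Several of its ingredients have precedents. The operation $K\mapsto(K:p)$ was used for $N=1$ and smooth $p$ in \cite{Lua2026,HJO2026b}. Summing over isomorphism classes by Haar integrals goes back to \cite{BR1980}, and transition matrices between such classes appear for the cusp in \cite{HJ2026}. The functions of Section \ref{sec:HL} are Macdonald's Hall--Littlewood functions of type BC, which occur as $p$-adic spherical functions in \cite{Off2004} and as wave functions with a boundary in \cite{vDE2014}. The weights of Section \ref{sec:half} are a degenerate form of the $q$-Racah weights of \cite{vDS1998}, and the half-step there is modeled on the difference operators of \cite{Rai2005}.

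\section{Prerequisites}

Except for $\nu$, partitions are written as $N$-tuples. We let $m_n(\alpha)$ be the number of entries of $\alpha$ equal to $n\ge0$, and put
\begin{align*}
\ell(\alpha):=N-m_0(\alpha),\qquad |\alpha|:=\sum_i\alpha_i,\qquad \nn(\alpha):=\sum_i(i-1)\alpha_i.
\end{align*}
Let $M_\alpha:=\bigoplus_i\cO/x^{\alpha_i}\cO$. We denote by $g^\alpha_\kappa$ the number of submodules of $M_\alpha$ isomorphic to $M_\kappa$; it is also the number of such quotients.

For a parameter $c$, we define a unitriangular matrix by
\begin{align*}
\sL_c(\alpha,\kappa):=\prod_{n\ge1}(-c)^{r_n}\qbinom{m_n(\alpha)}{r_n}_q
\end{align*}
if $\kappa$ arises from $\alpha$ by lowering $r_n$ of the entries equal to $n$ by one, for each $n\ge1$, and by $\sL_c(\alpha,\kappa):=0$ otherwise. It acts on functions by $(\sL_c\Psi)(\alpha):=\sum_\kappa\sL_c(\alpha,\kappa)\Psi(\kappa)$. We need three standard formulas:
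\begin{gather}
\sum_{\Lambda\subseteq\cO^N}(\tau q^N)^{[\cO^N:\Lambda]}=\frac1{(\tau q;q)_N},\label{eq:solomon}\\
|\Aut M_\kappa|=q^{-2\nn(\kappa)-|\kappa|}\prod_{n\ge1}(q;q)_{m_n(\kappa)},\label{eq:aut}\\
g^\alpha_\kappa=q^{\nn(\kappa)-\nn(\alpha)}c^{|\kappa|-|\alpha|}\,\sL_c^{-1}(\alpha,\kappa).\label{eq:g}
\end{gather}
The first is from \cite{Sol1977} and the second is \cite[II.(1.6)]{Mac1995}. For the third, recall that the M\"obius function of a submodule lattice is $(-1)^rq^{-\binom r2}$ on intervals with quotient $\F^r$, and zero on all others. By \cite[II.(4.6)]{Mac1995}, the inverse of the matrix $(g^\alpha_\kappa)$ thus has entries $q^{\nn(\kappa)-\nn(\alpha)}\sL_1(\alpha,\kappa)$.

Next, let $R_n:=\cO+x^n\tR$, so that $R:=S/fS=R_k$, and let $L_\alpha:=\bigoplus_iR_{\alpha_i}\subseteq E^N$. The following classification is classical; see \cite[\S7]{Bas1963}.

\begin{lemma}\label{le:bass}
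Every $R$-lattice spanning $E^N$ is isomorphic to $L_\alpha$ for exactly one partition $\alpha\subseteq(k^N)$.
\end{lemma}

Finally, we compute a Fourier coefficient. Let $\psi$ be an additive character of the fraction field of $\cO$ for which $\cO$ is self-dual, and let $x^{\kappa}$ be the diagonal matrix with entries $x^{\kappa_i}$.

\begin{lemma}\label{le:fourier}
With $\ell=\ell(\kappa)$ and Haar measure of total mass one,
\begin{align*}
\int_{\Mat_N(\cO)}\tau^{[\cO^N:\phi\cO^N]}\psi\big(\tr(x^{-\kappa}\phi)\big)\,d\phi=(\tau q^N)^{|\kappa|}\frac{(q;q)_{N-\ell}\,(1/\tau;q^{-1})_\ell}{(\tau q;q)_N}.
\end{align*}
\end{lemma}

\begin{proof}
By M\"obius inversion, $\tau^{[\cO^N:\phi\cO^N]}$ is the sum, over lattices $\phi\cO^N\subseteq\Lambda\subseteq\cO^N$, of
\begin{align*}
\tau^{[\cO^N:\Lambda]}(1/\tau;q^{-1})_{r}=\tau^{[\cO^N:\Lambda]}\sum_U(-1/\tau)^{\dim U}q^{-\binom{\dim U}2}.
\end{align*}
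Here $r$ is the number of generators of $\cO^N/\Lambda$, and $U$ runs over the spaces of linear forms $\cO^N\to\F$ that vanish on $\Lambda$. The integral of the character over $\{\phi:\phi\cO^N\subseteq\Lambda\}$ is $q^{N[\cO^N:\Lambda]}$ if $\Lambda\subseteq x^\kappa\cO^N$, and zero otherwise.

Suppose that $U$ has dimension $i+j$ and meets the span of the first $\ell$ coordinate forms in dimension $i$. By \eqref{eq:solomon}, the sum over $\Lambda$ for this $U$ is $(\tau q^N)^{|\kappa|+j}/(\tau q;q)_N$. There are $q^{-j(\ell-i)}\qbinom{\ell}{i}_{1/q}\qbinom{N-\ell}{j}_{1/q}$ such spaces. By the $q$-binomial theorem, the sum over $i$ gives $(1/\tau;q^{-1})_\ell$ and the sum over $j$ gives $(q;q)_{N-\ell}$.
\end{proof}

\section{Removing one layer}

All submodules in this section have finite index. Let $p$ be monic of degree $d\ge1$ and let $B:=S/pS$. For $K'\subseteq S^N$, we denote by $\overline{K'}$ its image in $B^N$ and put $(K':p):=\{v:pv\in K'\}$. Then
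\begin{align*}
[S^N:K']=[S^N:(K':p)]+[B^N:\overline{K'}],
\end{align*}
and $K'$ contains $pp_1S^N$ if and only if $(K':p)$ contains $p_1S^N$. For $B$-lattices $L$ and $\Lambda$, let $P(L,\Lambda)$ be the additive span of the maps $l\mapsto\xi(l)v$ with $\xi\in\Hom_B(L,B)$ and $v\in\Lambda$.

\begin{lemma}\label{le:peel}
Let $K\subseteq S^N$ and $L\subseteq B^N$ be given. The number of $K'$ with $(K':p)=K$ and $\overline{K'}=L$ is $|\Hom_B(L,B^N)/P(L,\overline K)|$ if the inclusion $L\to B^N$ lies in $P(L,\overline K)$, and zero otherwise.
\end{lemma}

\begin{proof}
Put $M:=S^N/K$. The modules $K'$ correspond to the $S$-linear sections, over $L$, of the surjection $S^N/pK\to B^N$, whose kernel is $pS^N/pK\cong M$. Let $\iota(l)$ be the representative of $l$ of degree less than $d$, and let $\lambda(l)\in\cO^N$ be its coefficient of $y^{d-1}$. Then $y\iota(l)-\iota(yl)=p\lambda(l)$. The $\cO$-linear sections are $\iota+p\theta$ with $\theta\in\Hom_\cO(L,M)$, and such a section is $S$-linear exactly when $\theta y-y\theta=\lambda$.

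The map $\theta\mapsto\theta y-y\theta$ is an endomorphism of a finite group, so its kernel and cokernel have the same order. The cokernel is
\begin{align*}
\Hom_\cO(L,\cO)\otimes_SM=\Hom_\cO(L,\cO)\otimes_B(B^N/\overline K).
\end{align*}
Taking the coefficient of $y^{d-1}$ identifies $\Hom_B(L,B)$ with $\Hom_\cO(L,\cO)$. This turns the cokernel into $\Hom_B(L,B^N)/P(L,\overline K)$ and $\lambda$ into the class of the inclusion.
\end{proof}

We first take $p=y$, and write $e(K):=[S^N:K+yS^N]$. The number in Lemma \ref{le:peel} is then $q^{-Ne(K)}$ if $L\subseteq\overline K$, and zero otherwise. By \eqref{eq:solomon},
\begin{align*}
\sum_{(K':y)=K}(tq^N)^{[S^N:K']}z^{e(K')}=\frac{(tq^N)^{[S^N:K]}(tz)^{e(K)}}{(tzq;q)_N}.
\end{align*}
Now put $\delta:=t^{a-b}$ and
\begin{align*}
\Omega_j(K):=\sum_{(K':f^j)=K}(tq^N)^{[S^N:K']-[S^N:K]}\,\delta^{e(K')}.
\end{align*}
Iterating the previous identity from $z=1$ gives
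\begin{align}\label{eq:lines}
Z_{y^n}(N;t)=\prod_{i=1}^n\frac1{(t^iq;q)_N},\qquad Z_{y^{a-b}f^b}(N;t)=\Omega_b(S^N)\prod_{i=1}^{a-b}\frac1{(t^iq;q)_N}.
\end{align}

\section{A recurrence on partitions}

From now on $p=f$, and $\tau:=t^j$. For a lattice $\Lambda\subseteq E^N$ we put
\begin{align*}
\chi_j(\Lambda):=\tau^{[R^N:\Lambda]}\delta^{e(\Lambda)},
\end{align*}
where lengths are understood as relative lengths. Here $e(\Lambda)$ is the colength in $\cO^N$ of the first projection of $\Lambda$ if $\epsilon=1$; in the other cases $\delta=1$. There is a character $\chi_j$ of $\mathrm{GL}_N(E)$ with $\chi_j(\phi\Lambda)=\chi_j(\phi)\chi_j(\Lambda)$, and we have $\chi_j(L_\alpha)=\tau^{|\alpha|-kN}$.

We give $\Mat_N(\tR)$ volume one. Let $\cK_j(\alpha,\beta)$ be the mean of $\chi_j(\phi)$ over the matrices with $\phi_{il}\in R_{\min(\alpha_i,\beta_l)}$.

\begin{proposition}\label{pr:rec}
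If $\overline K\cong L_\alpha$, then $\Omega_j(K)=\chi_j(\overline K)F_j(\alpha)$, where $F_0=1$ and
\begin{align}\label{eq:F}
F_j(\alpha)=\sum_{\beta\subseteq(k^N)}\frac{q^{kN^2}\tau^{|\beta|-|\alpha|}(\delta\tau^2)^{kN-|\beta|}}{\vol\Aut L_\beta}\,\cK_j(\alpha,\beta)F_{j-1}(\beta).
\end{align}
In particular, $\Omega_b(S^N)=F_b(k^N)$.
\end{proposition}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. By the induction hypothesis, $\Omega_j(K)$ is the sum over $L\subseteq R^N$ of $q^{N[R^N:L]}\chi_j(L)F_{j-1}(\beta)$ times the number in Lemma \ref{le:peel}, where $L\cong L_\beta$.

The lattices of type $\beta$ that contribute are the $\phi L_\beta$ with $\phi\in P(L_\beta,\overline K)$ of nonzero determinant. Each of them arises from a set of matrices $\phi$ of volume $q^{N[\tR^N:\phi\tR^N]}\vol\Aut L_\beta$. Moreover, $[R^N:\phi L_\beta]=[\tR^N:\phi\tR^N]+|\beta|-kN$. The contribution of $\beta$ is therefore
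\begin{align*}
q^{N(|\beta|-kN)}\,\frac{\vol\Hom_R(L_\beta,R^N)}{\vol\Aut L_\beta}\,F_{j-1}(\beta)
\end{align*}
times the mean of $\chi_j(\phi L_\beta)$ over $P(L_\beta,\overline K)$. A direct check gives
\begin{align}\label{eq:hom}
\Hom_R(R_n,R_m)=x^{\max(m-n,0)}R_{\min(m,n)}.
\end{align}
Hence $\vol\Hom_R(L_\beta,R^N)=q^{N(2kN-|\beta|)}$, and $P(L_\beta,L_\alpha)$ consists of the matrices with $(i,l)$ entry in $x^{k-\beta_l}R_{\min(\alpha_i,\beta_l)}$. Writing $\overline K=\phi_0L_\alpha$, we find that the mean equals $\chi_j(\overline K)\tau^{|\beta|-|\alpha|}(\delta\tau^2)^{kN-|\beta|}\cK_j(\alpha,\beta)$.
\end{proof}

To make \eqref{eq:F} explicit, we work over $\mathbb{R}(t^{1/2})$ and introduce
\begin{gather*}
u:=(q\delta)^{1/2},\qquad u':=\epsilon q/u,\qquad c=c_j:=\frac1{uq^{N-1}t^j},\\
v(\kappa):=(\epsilon q;q)_{m_0(\kappa)}\prod_{n\ge0}(q;q)_{m_n(\kappa)},\qquad H(\kappa):=(cu,cu';q)_{m_0(\kappa)},\\
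\Psi_j(\alpha):=F_j(\alpha)\prod_{i=1}^N(uq^{N-i})^{-\alpha_i}.
\end{gather*}

\begin{proposition}\label{pr:inverse}
For $j\ge1$, the function $\Psi_j$ is the unique function on partitions contained in $(k^N)$ such that, for all $\beta\subseteq(k^N)$,
\begin{align}\label{eq:inverse}
\sum_{\kappa\subseteq(k^N)}\frac{v(\beta)H(\kappa)}{v(\kappa)}\,\sL_c(\kappa,\beta)\,(\sL_c\Psi_j)(\kappa)=C_j\Psi_{j-1}(\beta).
\end{align}
Here $C_j:=(q^N\delta\tau^2)^{kN}(cu,cu';q)_N/(\tau q,\epsilon\delta\tau q;q)_N$.
\end{proposition}

\begin{proof}
By \eqref{eq:hom}, the endomorphism ring of $L_\beta$ has volume $q^{\sum_{i,l}\max(\beta_i,\beta_l)}$. Its semisimple quotient is the product of $\Mat_{m_0(\beta)}(\tR/\operatorname{rad}\tR)$ and the rings $\Mat_{m_n(\beta)}(\F)$ for $n\ge1$. Thus
\begin{align}\label{eq:vol}
\vol\Aut L_\beta=q^{(2N-1)|\beta|-2\nn(\beta)}v(\beta).
\end{align}

The order $\tR$ is self-dual for the character $\psi_E(r_0+r_1\omega):=\psi(r_1)$. Fourier inversion gives
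\begin{align*}
\cK_j(\alpha,\beta)=\sum_\xi\int_{\Mat_N(\tR)}\chi_j(\phi)\,\psi_E\big(\tr(\xi^{\mathsf T}\phi)\big)\,d\phi,
\end{align*}
where $\xi_{il}$ runs over $x^{-\min(\alpha_i,\beta_l)}\cO/\cO$. The matrices $\xi$ are the homomorphisms $M_\beta\to M_\alpha$, and $g^\alpha_\kappa g^\beta_\kappa|\Aut M_\kappa|$ of them have image isomorphic to $M_\kappa$. For these, $\xi$ may be replaced by $x^{-\kappa}$ in the integral.

We now apply Lemma \ref{le:fourier} to $\tR$. If $\epsilon=0$, we replace $(q,\tau,\kappa)$ by $(q,\tau,2\kappa)$. If $\epsilon=-1$, we replace it by $(q^2,\tau^2,\kappa)$. If $\epsilon=1$, we multiply the results for $(q,\delta\tau,\kappa)$ and $(q,\tau,\kappa)$. In each case the integral is
\begin{align*}
(\delta\tau^2q^{2N})^{|\kappa|}\,\frac{(q,\epsilon q;q)_{m_0(\kappa)}\,(1/\tau,\epsilon/(\delta\tau);q^{-1})_{\ell(\kappa)}}{(\tau q,\epsilon\delta\tau q;q)_N}.
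\end{align*}
Note that $(1/\tau,\epsilon/(\delta\tau);q^{-1})_{\ell(\kappa)}=(cu,cu';q)_N/H(\kappa)$ and $\delta\tau^2q^{2N-1}=c^{-2}$. Substituting into \eqref{eq:F} and using \eqref{eq:aut}, \eqref{eq:g} and \eqref{eq:vol}, we obtain
\begin{align*}
\Psi_j(\alpha)=C_j\sum_{\kappa,\beta\subseteq(k^N)}\sL_c^{-1}(\alpha,\kappa)\,\frac{v(\kappa)}{H(\kappa)v(\beta)}\,\sL_c^{-1}(\beta,\kappa)\,\Psi_{j-1}(\beta).
\end{align*}
The matrices involved are unitriangular, or diagonal with nonzero entries. Inverting them gives \eqref{eq:inverse} and the uniqueness.
\end{proof}

\section{Hall--Littlewood functions of type BC}\label{sec:HL}

Let $W$ be the group that permutes and inverts the variables $X_1,\ldots,X_N$. We put $z_i:=1/X_i$ and $\gamma(z):=(1-qz)/(1-z)$. For a polynomial $h$ of degree at most two and a Laurent polynomial $G$, define
\begin{align*}
\langle G\rangle:=\sum_{w\in W}w\Bigg(G\prod_{i}\frac{h(X_i)}{1-X_i^2}\prod_{i<l}\gamma(X_i/X_l)\gamma(X_iX_l)\Bigg).
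\end{align*}
For any $\alpha\in\mathbb{Z}^N$, let $\varphi_\alpha(X;h):=\langle z^\alpha\rangle$, where $z^\alpha=\prod_iz_i^{\alpha_i}$.

\begin{lemma}\label{le:rules}
\textup{(a)} If $G$ is symmetric in $z_i$ and $z_{i+1}$, then $\langle z_{i+1}G\rangle=q\langle z_iG\rangle$ and $\langle z_i^{-1}G\rangle=q\langle z_{i+1}^{-1}G\rangle$.

\textup{(b)} If $G$ does not involve $z_N$, then $\langle z_N^{-1}h(z_N)G\rangle=0$.

\textup{(c)} The function $\varphi_0(X;h)$ does not depend on $X$.
\end{lemma}

\begin{proof}
The function $(z_{i+1}-qz_i)\gamma(X_i/X_{i+1})$ changes sign when $z_i$ and $z_{i+1}$ are exchanged, and the remaining factors do not change. This proves the first rule in (a), and the second follows on dividing $G$ by $z_iz_{i+1}$. Similarly, $X_Nh(1/X_N)h(X_N)/(1-X_N^2)$ changes sign under $X_N\mapsto1/X_N$, which proves (b). Finally, $\varphi_0$ is an alternating Laurent polynomial divided by the Weyl denominator, so it is a Laurent polynomial. It stays bounded when any one variable tends to $0$ or $\infty$, so it is constant.
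\end{proof}

Suppose that $G$ is symmetric in $m$ consecutive variables $z_{s+1},\ldots,z_{s+m}$. Repeated use of (a) gives
\begin{align}\label{eq:block}
\Big\langle G\prod_{i=s+1}^{s+m}(1-cz_i)\Big\rangle=\sum_r(-c)^r\qbinom mr_q\langle Gz_{s+1}\cdots z_{s+r}\rangle.
\end{align}
There is a like formula for $\prod(1-c/z_i)$, with the inverses of the last $r$ variables on the right. Applying it to each block of equal positive entries of a partition $\kappa$, we get
\begin{align}\label{eq:Lphi}
(\sL_c\varphi)(\kappa)=\Big\langle z^\kappa\prod_{i\le\ell(\kappa)}(1-c/z_i)\Big\rangle,
\end{align}
where $\varphi$ denotes the function $\alpha\mapsto\varphi_\alpha(X;h)$.

From now on, $h(X):=(1-uX)(1-u'X)$, so that $uu'=\epsilon q$.

\begin{proposition}\label{pr:eigen}
For every partition $\beta$,
\begin{align}\label{eq:eigen}
\sum_\kappa\frac{v(\beta)H(\kappa)}{v(\kappa)}\,\sL_c(\kappa,\beta)\,(\sL_c\varphi)(\kappa)=\varphi_\beta(X;h)\prod_{i=1}^N(1-cX_i)(1-c/X_i),
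\end{align}
where $\kappa$ runs over all partitions with at most $N$ parts.
\end{proposition}

\begin{proof}
Write $Z_1,\ldots,Z_n$ for the last $n$ of the variables $z_i$. Let $G$ not involve them, and put $G_r:=G\prod_{i\le r}(Z_i-c)$. We claim that
\begin{align}\label{eq:boundary}
\Big\langle G\prod_{i=1}^n(1-cZ_i)(1-c/Z_i)\Big\rangle=\sum_{r=0}^nB_n(r)\langle G_r\rangle,
\end{align}
where
\begin{align*}
B_n(r):=(-c)^r\qbinom nr_q\frac{(\epsilon q;q)_n}{(\epsilon q;q)_{n-r}}(cu,cu';q)_{n-r}.
\end{align*}
This is trivial for $n=0$. By induction, applied to $G(Z_1-c)(Z_1^{-1}-c)$, the left-hand side equals $\sum_rB_{n-1}(r)\langle(Z_1^{-1}-c)G_{r+1}\rangle$. With $\theta:=q^{n-r-1}$, Lemma \ref{le:rules} gives
\begin{align*}
\langle Z_1^{-1}G_{r+1}\rangle&=q^r\langle Z_{r+1}^{-1}G_{r+1}\rangle=q^r\big(\langle G_r\rangle-c\theta\langle Z_n^{-1}G_r\rangle\big),\\
\langle Z_n^{-1}G_r\rangle&=(u+u')\langle G_r\rangle-\epsilon q\langle Z_nG_r\rangle,\\
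\langle Z_nG_r\rangle&=\theta\big(\langle G_{r+1}\rangle+c\langle G_r\rangle\big).
\end{align*}
Therefore
\begin{align*}
\langle(Z_1^{-1}-c)G_{r+1}\rangle=q^rh(cq^{n-r-1})\langle G_r\rangle-c(1-\epsilon q^{2n-r-1})\langle G_{r+1}\rangle.
\end{align*}
The claim is now reduced to
\begin{align*}
(1-\epsilon q^n)\qbinom nr_q=q^r(1-\epsilon q^{n-r})\qbinom{n-1}r_q+(1-\epsilon q^{2n-r})\qbinom{n-1}{r-1}_q,
\end{align*}
which follows from the two $q$-Pascal rules.

The right-hand side of \eqref{eq:eigen} is $\langle z^\beta\prod_i(1-cz_i)(1-c/z_i)\rangle$. Applying \eqref{eq:boundary} with $n=m_0(\beta)$ and $\ell=\ell(\beta)$ turns it into
\begin{align*}
\sum_{r_0}B_n(r_0)\Big\langle z^\beta z_{\ell+1}\cdots z_{\ell+r_0}\prod_{i\le\ell}(1-cz_i)\prod_{i\le\ell+r_0}(1-c/z_i)\Big\rangle.
\end{align*}
We expand $\prod_{i\le\ell}(1-cz_i)$ block by block with \eqref{eq:block}, and then use \eqref{eq:Lphi}. The result is
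\begin{align*}
\sum_\kappa\frac{(\epsilon q;q)_{m_0(\beta)}H(\kappa)}{(\epsilon q;q)_{m_0(\kappa)}}\prod_{s\ge0}(-c)^{r_s}\qbinom{m_s(\beta)}{r_s}_q\cdot(\sL_c\varphi)(\kappa),
\end{align*}
where $\kappa$ arises from $\beta$ by raising $r_s$ of the entries equal to $s$ by one. Since $m_{s+1}(\kappa)-r_s=m_{s+1}(\beta)-r_{s+1}$ and $m_0(\kappa)=m_0(\beta)-r_0$, the coefficient here equals the one in \eqref{eq:eigen}.
\end{proof}

\section{A half-step summation}\label{sec:half}

Equation \eqref{eq:eigen} differs from \eqref{eq:inverse} by the terms with $\kappa_1=k+1$. We now form a combination of the functions $\varphi$ for which these terms cancel. Fix $j\ge0$, and with $c=c_j$ put
\begin{align*}
h'(X):=1-ct^{-1/2}X,\qquad \rho(X):=\frac{X^{-k}h(X)}{1-X^2},\qquad \rho'(X):=\frac{h'(X)}{1-X^2}.
\end{align*}
For $1\le i\le N$, we define $w_i(0),w_i(\frac12),w_i(1),\ldots$ successively by $w_i(0):=1$ and
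\begin{align}\label{eq:w}
w_i(n)\,\rho(X^{\pm1})=w_i(n\pm\tfrac12)\,\rho'(t^{-1/2}X^{\mp1}),\qquad X=uq^{N-i}t^n.
\end{align}
Here $n$ is an integer, with $n\ge0$ for the upper sign and $n\ge1$ for the lower sign. As $t$ is an indeterminate and $0<q<1$, no division by zero occurs. We have $w_i(n)\ne0$ for $n\le j+\frac12$, whereas $w_1(n)=0$ for $n\ge j+1$. We also put
\begin{align*}
\pi(z;n):=\prod_{r=0}^{n-1}\frac{\gamma(zt^r)}{\gamma(z^{-1}t^{-r-1})}.
\end{align*}

Let $\cP$ be the set of partitions with at most $N$ parts, and let $\cP':=\cP+(\frac12,\ldots,\frac12)$. For $\lambda\in\cP\cup\cP'$, define the point $X(\lambda)$ by $X_i(\lambda):=uq^{N-i}t^{\lambda_i}$, and let
\begin{align*}
\mu_j(\lambda):=\prod_iw_i(\lambda_i)\prod_{i<l}\pi(q^{l-i};\lambda_i-\lambda_l)\,\pi(u^2q^{2N-i-l};\lambda_i+\lambda_l).
\end{align*}
This weight vanishes when $\lambda_1\ge j+1$, and no term of $\varphi_\alpha$ has a pole at $X(\lambda)$. For $\alpha\in\mathbb{Z}^N$, put
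\begin{align*}
\Phi_j(\alpha):=\sum_{\lambda\in\cP}\mu_j(\lambda)\,\varphi_\alpha(X(\lambda);h).
\end{align*}

\begin{lemma}\label{le:half}
With $\bar\alpha:=(k-\alpha_N,\ldots,k-\alpha_1)$,
\begin{align}\label{eq:half}
\Phi_j(\alpha)=t^{-|\bar\alpha|/2}\sum_{\lambda'\in\cP'}\mu_j(\lambda')\,\varphi_{\bar\alpha}(X(\lambda');h').
\end{align}
\end{lemma}

\begin{proof}
Let $Q_\alpha(Y)$ be the sum of $Y^{-\alpha}\prod_{i<l}\gamma(Y_i/Y_l)$ over all permutations of $Y_1,\ldots,Y_N$. The terms on both sides are indexed by sign vectors $\sigma\in\{\pm1\}^N$. We match $(\lambda,\sigma)$ on the left with $(\lambda',-\sigma)$ on the right, where $\lambda'=\lambda+\sigma/2$, and write
\begin{align*}
Y_i:=X_i(\lambda)^{\sigma_i},\qquad Y_i':=X_i(\lambda')^{-\sigma_i}=t^{-1/2}/Y_i.
\end{align*}
Reversing the order of the variables shows that $Q_\alpha(Y)=t^{-|\bar\alpha|/2}Q_{\bar\alpha}(Y')\prod_iY_i^{-k}$. For $\lambda\in\cP$ and $\lambda'\in\cP'$, it remains to check that
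\begin{align}\label{eq:balance}
\mu_j(\lambda)\prod_i\rho(Y_i)\prod_{i<l}\gamma(Y_iY_l)=\mu_j(\lambda')\prod_i\rho'(Y_i')\prod_{i<l}\gamma(Y_i'Y_l').
\end{align}
The factors indexed by $i$ agree by \eqref{eq:w}. For a pair $i<l$, exactly one of $\lambda_i\pm\lambda_l$ changes, and it changes by one. The factors indexed by this pair then agree by the definition of $\pi$.

The unmatched terms vanish. Indeed, if $\lambda\in\cP$ but $\lambda'\notin\cP'$, then either $\lambda_N'=-\frac12$ and $h(Y_N)=0$, or $\lambda_i'<\lambda_{i+1}'$ for some $i$ and $Y_iY_{i+1}=1/q$. If $\lambda'\in\cP'$ but $\lambda\notin\cP$, then $\lambda_i<\lambda_{i+1}$ for some $i$ and $Y_i'Y_{i+1}'=1/q$. It suffices to recall that $\gamma(1/q)=0$.
\end{proof}

\begin{proposition}\label{pr:solve}
On partitions contained in $(k^N)$, we have $\Psi_b=C\,C_1\cdots C_b\,\Phi_b$ for some $C$ that depends neither on $k$ nor on the partition.
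\end{proposition}

\begin{proof}
We have $\Phi_0(\alpha)=\varphi_\alpha(X(0);h)$. At this point, all terms with a sign $-1$ are unmatched in the preceding proof, and every nontrivial permutation produces a factor $\gamma(1/q)$. Only the identity of $W$ contributes, so $\Phi_0$ is a nonzero multiple of $\Psi_0$, by a factor independent of $k$.

Let $j\ge1$. Applying Lemma \ref{le:rules}(b) with $h'$ to the right-hand side of \eqref{eq:half} gives
\begin{align*}
\Phi_j(k+1,\alpha_2,\ldots,\alpha_N)=c\,\Phi_j(k,\alpha_2,\ldots,\alpha_N)
\end{align*}
for all integers $\alpha_2,\ldots,\alpha_N$. In view of \eqref{eq:Lphi}, this shows that $(\sL_c\Phi_j)(\kappa)=0$ whenever $\kappa_1=k+1$.

By \eqref{eq:w}, the ratio $w_i(n+1)/w_i(n)$ depends on $j$ only through the factor $(1-cX)/(1-c/(tX))$. Since $c_{j-1}=tc$, induction on $n$ shows that $w_i(n)(1-cX)(1-c/X)$ is proportional to the function $w_i(n)$ belonging to $j-1$. Hence, for $\lambda\in\cP$,
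\begin{align*}
\mu_j(\lambda)\prod_i(1-cX_i(\lambda))(1-c/X_i(\lambda))=E_j\,\mu_{j-1}(\lambda),
\end{align*}
where $E_j$ is the value of the product at $\lambda=0$. It is nonzero and independent of $k$.

We now sum \eqref{eq:eigen} against $\mu_j$. For $\beta\subseteq(k^N)$, it follows that the left-hand side of \eqref{eq:inverse}, with $\Phi_j$ in place of $\Psi_j$, equals $E_j\Phi_{j-1}(\beta)$. The uniqueness in Proposition \ref{pr:inverse} completes the proof by induction on $j$.
\end{proof}

\section{The $\mathrm{BC}_b$-type sum in Theorem \ref{th:main}}

We take $j=b$ and $\alpha=(k^N)$ in \eqref{eq:half}, so that $\bar\alpha=0$. By Lemma \ref{le:rules}(c), $\Phi_b(k^N)$ is $\sum_{\lambda\in\cP'}\mu_b(\lambda)$ times a factor independent of $k$. We index the nonzero terms by the partitions $\nu\subseteq(N^b)$ through
\begin{align*}
\lambda_{N+1-r}=b+\tfrac12-\nu_r',
\end{align*}
where $\nu'$ is the conjugate of $\nu$, and write $\mu(\nu)$ for $\mu_b(\lambda)$.

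\begin{lemma}\label{le:ratio}
We have $\mu(\nu)/\mu(\emptyset)=T_\nu$.
\end{lemma}

\begin{proof}
We compare the effect on both sides of adding a box to $\nu$ in row $i$ and column $r$. Put
\begin{align*}
A:=t^{a+b},\qquad s_l:=q^{\nu_l}t^{1-l},\qquad \eta_n:=q^{n-1}t^{-\nu_n'},\qquad s:=s_i=\eta_r.
\end{align*}
The coordinates of $X(\lambda)$ are $ut^{b+1/2}\eta_n$, and the one with $n=r$ is divided by $t$. By \eqref{eq:w} with $X=ut^bs$, its factor $w$ is multiplied by
\begin{align}\label{eq:single}
&\frac{\rho(1/X)\rho'(t^{-1/2}/X)}{\rho(X)\rho'(t^{-1/2}X)}\notag\\
&\qquad=-(qAs^2)^{k+1}\frac{(1-t^{-b}/s)(1-\epsilon t^{-a}/s)(1-1/(q^NtAs))(1-qAs^2/t)}{(1-qt^as)(1-\epsilon qt^bs)(1-q^{1-N}s/t)(1-1/(qtAs^2))}.
\end{align}
Since $\gamma(1/z)=q/\gamma(z/q)$, the factors $\pi$ are multiplied by
\begin{align}\label{eq:pairs}
\prod_{n\ne r}\frac{\gamma(\eta_n/s)\,\gamma(1/(qtAs\eta_n))}{\gamma(s/(t\eta_n))\,\gamma(qAs\eta_n)}=\frac{\Gamma(1/s)\,\Gamma(t/(qs))}{\Gamma(qAs)\,\Gamma(tAs)},
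\end{align}
where $\Gamma(\xi):=\prod_{n\ne r}\gamma(\xi\eta_n)$. The product of $\gamma(\xi\eta_n)$ over columns of equal length telescopes, and we find that
\begin{align*}
\Gamma(\xi)=\frac{(1-\xi q^N)(1-\xi s/t)}{(1-\xi t^{-b})(1-q\xi s)}\prod_{l\ne i}\frac{1-\xi s_l/t}{1-\xi s_l},
\end{align*}
with $1\le l\le b$. The product of \eqref{eq:single} and \eqref{eq:pairs} is therefore
\begin{align*}
&(qAs^2)^{k+1}q^Nt^{b-1}\,\frac{(1-q^2As^2)(1-t^{a+1}s)(1-q^{-N}s)(1-\epsilon t^{-a}/s)}{(1-As^2)(1-qt^{b-1}s)(1-\epsilon qt^bs)(1-q^{N+1}As)}\\
&\qquad\times\prod_{l\ne i}\frac{(1-s_l/(ts))(1-s_l/(qs))}{(1-s_l/s)(1-ts_l/(qs))}\cdot\frac{(1-qAss_l)(1-tAss_l)}{(1-Ass_l)(1-qAss_l/t)}.
\end{align*}
On the other hand, with $D=zq^n$,
\begin{align*}
\frac{\Delta(z;n+1)}{\Delta(z;n)}=\frac{(1-qD)(1-tD)}{(1-D)(1-qD/t)}.
\end{align*}
So the $l$-th factor in the second line is the ratio of the two factors $\Delta$ in \eqref{eq:T} that belong to the pair $\{i,l\}$, multiplied by $t^{-2}$ if $l>i$. These extra powers change $t^{b-1}$ into $t^{2i-1-b}$. The first line then becomes the ratio of the factors of \eqref{eq:T} indexed by $i$ alone.
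\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:lines}, Propositions \ref{pr:rec} and \ref{pr:solve}, and Lemma \ref{le:ratio},
\begin{align*}
Z_{y^{a-b}f^b}(N;t)=\mathcal{N}\sum_{\nu\subseteq(N^b)}T_\nu,
\end{align*}
where $\mathcal N$ is the product of $\Pi^kC_1\cdots C_b\,\mu(\emptyset)$ and a factor independent of $k$. Here $\Pi:=\prod_iuq^{N-i}$, so that $\Pi^2=\delta^Nq^{N^2}$.

The product $C_1\cdots C_b$ depends on $k$ through the factor $(\Pi^{2b}t^{Nb(b+1)})^k$. By \eqref{eq:w}, $\mu(\emptyset)$ depends on $k$ through the factor $(\Pi^{2b+1}t^{Nb(b+1)})^{-k}$. Hence $\mathcal N$ is independent of $k$.

We determine $\mathcal N$ by letting $k\to\infty$ in the $t$-adic topology. Each $A_i$ is a positive power of $t$, so $T_\nu\to0$ for $\nu\ne\emptyset$. Also, $y^{a-b}f^b\equiv y^{a+b}$ modulo $x^k$, and $x^k$ kills every module of length at most $k$. So the left-hand side tends to $Z_{y^{a+b}}(N;t)$, which is given by \eqref{eq:lines}. This proves \eqref{eq:main}.

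It follows that each point count is a rational function of $|\F|$ with rational coefficients. It takes integer values at all prime powers, so it is a polynomial.
\end{proof}

\section{Specializations}

\begin{proof}[Proof of Corollary \ref{co:b1}]
We use Bailey's lemma \cite[Chapter 3]{And1986}. A \emph{Bailey pair} relative to $A$ satisfies $\beta_n=\sum_{r\le n}\alpha_r/((q;q)_{n-r}(Aq;q)_{n+r})$. If $(\alpha_n,\beta_n)$ is such a pair, then so is
\begin{align*}
\Big(A^nq^{n^2}\alpha_n,\ \sum_{r\le n}\frac{A^rq^{r^2}\beta_r}{(q;q)_{n-r}}\Big).
\end{align*}
A limiting case of the terminating ${}_6\phi_5$ sum is the Bailey pair
\begin{align*}
\alpha_n=(-A)^nq^{n^2+\binom n2}\frac{1-Aq^{2n}}{1-A}\,\frac{(A;q)_n(z;q^{-1})_n}{(q,Azq;q)_n},\qquad\beta_n=\frac1{(q,Azq;q)_n}.
\end{align*}
We take $A=t^{a+1}$ and $z=\epsilon t^{-a}$, and iterate $k$ times. For the resulting pair, $(q;q)_N\beta_N$ is the $k$-fold sum in the corollary. By the defining relation, it also equals $\sum_nT_{(n)}/(Aq;q)_N$. The claim follows from \eqref{eq:main}.
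\end{proof}

\begin{proof}[Proof of Theorem \ref{th:root}]
Here $\delta=1$. The formula for $\cK_j$ in the proof of Proposition \ref{pr:inverse} shows that every $F_j$ is regular on $|t|=1$. At $t=\zeta$, the coefficients of \eqref{eq:F} depend only on $j$ modulo $d$, and $\cK_d=1$. So $F_d(\alpha)$ is independent of $\alpha$ and equals $Z_{f^d}(N;\zeta)$. By linearity, $F_{b+d}=Z_{f^d}(N;\zeta)F_b$.

It remains to evaluate \eqref{eq:main} at $t=\zeta$ for $a=b=d$. Only the factors of $T_\nu$ that are free of $q$ can vanish there. If $\nu_i\ge1$, then the factor $(1-t^{a+2-i})/(1-A_i)$ cancels against the $q$-free part of $\prod_{l>i}\Delta(t^{a+b+2-i-l};\nu_i+\nu_l)$, which telescopes. Apart from a Laurent polynomial in $t$, what is left is
\begin{align*}
\prod_{\nu_i>\nu_l}\frac{1-t^{l-i+1}}{1-t^{l-i}}.
\end{align*}
This is the $t$-multinomial coefficient of the multiplicities of $\nu$. It vanishes at $\zeta$ unless $\nu=(n^d)$.

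For $\nu=(n^d)$ with $n\ge1$, the same telescoping gives
\begin{align*}
&\frac{1-A_iq^{2n}}{1-A_i}\,\frac{(t^{d+2-i};q)_n}{(qt^{d-i};q)_n}\prod_{l>i}\Delta(t^{2d+2-i-l};2n)\\
&\qquad=\frac{(qA_i,qA_i/t;q)_{2n}}{(q^nt^{d+2-i},qt^{d-i};q)_n\,(qt^{d+1-i};q)_{2n}}.
\end{align*}
Put $\tilde q:=q^d$. Since $\prod_{i=1}^d(1-\zeta^iz)=1-z^d$, the product of these expressions over $i$ takes the value $1+\tilde q^{\,n}$ at $t=\zeta$. Treating the remaining factors in the same way, we obtain
\begin{align*}
Z_{f^d}(N;\zeta)=\frac1{(\tilde q;\tilde q)_N^2}\Bigg(1+\sum_{n=1}^N(1+\tilde q^{\,n})\,\tilde q^{\,(k+1)n^2+Nn}\frac{(\tilde q^{\,-N};\tilde q)_n(\epsilon^d;\tilde q^{\,-1})_n}{(\tilde q^{\,N+1},\epsilon^d\tilde q;\tilde q)_n}\Bigg).
\end{align*}
For $d=1$ the right-hand side is $\cA_N(q,\epsilon)$ by Corollary \ref{co:b1}, and this is an identity of rational functions in $q$. For general $d$ it is therefore $\cA_N(q^d,\epsilon^d)$, which proves \eqref{eq:root}.

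Finally, \eqref{eq:known} gives $Z_f(N;-1)=\cA_N(q,-\epsilon)(q;q)_N/(-q;q)_N$. The two limits follow from \eqref{eq:root} with $d=1$ and $d=2$.
\end{proof}

\end{document}
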